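# Random interpolation nodes: a short proof of the Bugár–Vrana error exponent for degenerations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bugár and Vrana proved that a degeneration between multipartite pure states gives an asymptotic LOCC transformation of rate 1, with a single-letter bound on the strong converse exponent. The bound is an infimum over probability measures on the complex plane. We give a one-page proof: draw the interpolation nodes independently from the measure and delete the atypical ones. The only analytic tools are the weak law of large numbers and bounded convergence. We then deduce a bound valid for every number of copies, and remove the auxiliary GHZ state from the protocol.

## 1. The theorem and its background

Hilbert spaces are finite-dimensional, logarithms are in base 2, and $\mathbb C^*=\mathbb C\setminus\{0\}$. We write $\mathrm{GHZ}_T=T^{-1/2}\sum_{i=1}^T|i\cdots i\rangle$.

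Let $\psi$ and $\varphi$ be $k$-partite unit vectors. A *degeneration* from $\psi$ to $\varphi$ is a product $A(z)=A_1(z)\otimes\dots\otimes A_k(z)$ of matrix-valued Laurent polynomials such that
$$P(z):=A(z)\psi$$
is a polynomial with $P(0)=\varphi$. Let $e$ be the degree of $P$. For a probability measure $\sigma$ on $\mathbb C$, put
$$a(z)=\|A(z)\|,\qquad \kappa(z,t)=\log\frac{|t|}{|z-t|},\qquad U_\sigma(z)=\int\kappa(z,t)\,d\sigma(t),$$
$$S(\sigma)=\sup_{z\in\operatorname{supp}\sigma}\big[\log a(z)+e\,U_\sigma(z)\big],\qquad E=\inf_\sigma S(\sigma).$$

In the theorem $A$ has a pole at $0$, so, as in [1], $S(\sigma)=+\infty$ if $0\in\operatorname{supp}\sigma$. For every other $\sigma$, the elementary inequality
$$\kappa(z,t)\ge-\log\big(1+|z|/|t|\big)\tag{1}$$
shows that $U_\sigma(z)$ is well defined in $(-\infty,+\infty]$. If $e=0$, the term $eU_\sigma$ is read as $0$.

**Theorem 1** (Bugár and Vrana [1, Theorem 1.1]). *Suppose that $A(z)$ is nowhere zero and contains both positive and negative powers of $z$. Then $\psi$ can be asymptotically transformed into $\varphi$ with rate $1$ and strong converse exponent at most $2E$.*

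*Explicitly, let $T_n=2(ne+1)$, and let $p_n$ be the optimal success probability of the exact LOCC transformation $\mathrm{GHZ}_{T_n}\otimes\psi^{\otimes n}\to\varphi^{\otimes n}$. Then*
$$\limsup_{n\to\infty}\,-\tfrac1n\log p_n\le 2E .$$

The protocol of [1] likewise uses an auxiliary GHZ state with $O(n)$ levels. Corollary 4 below gives the same rate and exponent with no auxiliary state, so the theorem holds under either convention.

### Previous work

Interpolation has been used to turn degenerations into exact transformations since Bini [2]. Taking roots of unity as nodes gives the exponent $2\max_{|z|=1}\log a(z)$ [1, Example 2.3]. The difficulty in Theorem 1 is to find nodes that attain $S(\sigma)$ for an arbitrary $\sigma$, which may be singular and have unbounded support.

The only earlier proof I know is that of [1]. It finds the nodes in three stages:

1. It reduces to compactly supported measures (Proposition 3.9).
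2. It replaces the measure by one with piecewise constant density, and bounds the change in the potential uniformly (Lemmas 3.1 and 3.2, Proposition 3.3).
3. It replaces that density by a union of square lattices, and compares singular lattice sums with integrals (Lemma 3.4, Proposition 3.5).

That paper also studies whether $2E$ is optimal within its family of protocols. This question is separate from Theorem 1 and is not treated here.

### What is new

We replace all three stages by the computation of one expectation. The method is random choice followed by deletion, familiar as expurgation in coding theory [3] and as alteration in combinatorics [4].

It suits this problem for two reasons. The hypothesis $S(\sigma)<\infty$ already says that the logarithmic singularity is integrable, which is all that the law of large numbers needs. And since bad nodes can be deleted, the convergence need not be uniform.

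Section 2 is the whole proof of Theorem 1, and it assumes no result from [1]. Section 3 proves two strengthenings that are not in [1].

## 2. Proof of Theorem 1

### Step 1: from nodes to a protocol

This step is the interpolation protocol of [1, 2], without any optimization of its coefficients.

**Lemma 2.** *Let $\xi,\eta$ be $k$-partite unit vectors with $\eta=\sum_{i=1}^T B_i\xi$, where each $B_i$ is a product of local operators and $\|B_i\|\le W$. Then LOCC transforms $\mathrm{GHZ}_T\otimes\xi$ into $\eta$ with probability $T^{-k-1}W^{-2}$.*

*Proof.* Write $B_i=W\,B_{i1}\otimes\dots\otimes B_{ik}$ with $\|B_{ij}\|\le1$. The operator $X_j=T^{-1/2}\sum_i\langle i|\otimes B_{ij}$ satisfies $X_jX_j^*=T^{-1}\sum_iB_{ij}B_{ij}^*\le I$, so party $j$ can apply it as one outcome of a measurement. Together these operators map $\mathrm{GHZ}_T\otimes\xi$ to $T^{-(k+1)/2}W^{-1}\eta$. ∎

Let $Z\subset\mathbb C^*$ satisfy $ne<|Z|\le T_n$. The polynomial $P(z)^{\otimes n}$ has degree $ne$, so Lagrange interpolation gives
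$$\varphi^{\otimes n}=\sum_{z\in Z}c_z\,A(z)^{\otimes n}\psi^{\otimes n},\qquad c_z=\prod_{t\in Z\setminus\{z\}}\frac{t}{t-z}.\tag{2}$$
Put $W_n(Z)=\max_{z\in Z}|c_z|\,a(z)^n$, and let $w_n$ be the infimum of $W_n(Z)$ over all such $Z$. Padding (2) with zero terms and applying Lemma 2 gives $p_n\ge T_n^{-k-1}w_n^{-2}$. It therefore suffices to prove
$$\limsup_{n\to\infty}\tfrac1n\log w_n\le E.\tag{3}$$

### Step 2: random nodes

If $e=0$, the sets $Z=\{z\}$ give $w_n\le\inf_z a(z)^n$, and (3) follows. Assume $e\ge1$. Fix $\sigma$ with $S:=S(\sigma)<\infty$, and write $K=\operatorname{supp}\sigma$ and $U=U_\sigma$. Since $0\notin K$, there is $\delta>0$ with $|t|\ge\delta$ on $K$.

The function $a$ is continuous and positive on $\mathbb C^*$, and it tends to infinity at $0$ and at $\infty$. Hence $\inf a>0$, and $S<\infty$ implies that $U\le M$ on $K$ for some constant $M$. In particular, $\kappa(z,\cdot)$ is $\sigma$-integrable for each $z\in K$. Also $\sigma$ has no atoms, because $U=+\infty$ at an atom.

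Fix $0<\varepsilon\le\frac12$. Choose $R\ge\delta$ with $\sigma\{|t|>R\}<\varepsilon$, and put
$$C=\log(1+R/\delta)\ge1,\qquad m=\Big\lceil\frac{ne+1}{1-\varepsilon}\Big\rceil\le T_n .$$

**Sample.** Draw $z_1,\dots,z_m$ independently from $\sigma$. Almost surely they are distinct points of $K$. Call $z_i$ *far* if $|z_i|>R$, and *bad* if
$$\sum_{l\ne i}\kappa(z_i,z_l)>m\,\big(U(z_i)+\varepsilon\big).$$
Conditionally on $z_i=z$, the terms on the left are independent and identically distributed, with finite mean $U(z)$. By the weak law of large numbers, the conditional probability that $z_i$ is bad tends to $0$ as $m\to\infty$, for each $z\in K$. By bounded convergence, so does the unconditional probability $\beta_m$, which does not depend on $i$.

Let
$$D=\#\{\text{far points}\}+C\cdot\#\{\text{bad points}\}.$$
Its expectation is $m\,(\sigma\{|t|>R\}+C\beta_m)$, which is less than $\varepsilon m$ for all large $n$. For each such $n$, fix a sample of distinct points of $K$ with $D\le\varepsilon m$.

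**Delete.** Let $Z$ be the set of sample points that are neither far nor bad. Then $m\ge|Z|\ge m-D\ge ne+1$.

Let $z\in Z$, so that $|z|\le R$. By (1), $\kappa(z,t)\ge-1$ if $t$ is far, and $\kappa(z,t)\ge-C$ for every $t\in K$. The sum of $\kappa(z,t)$ over the deleted points $t$ is therefore at least $-D$. Since $z$ is not bad,
$$\log|c_z|=\sum_{t\in Z\setminus\{z\}}\kappa(z,t)\le m\big(U(z)+\varepsilon\big)+D\le m\,U(z)+2\varepsilon m .$$
Add $n\log a(z)$ to both sides. Using $\log a+eU\le S$ and $U\le M$ on $K$, we obtain
$$\log w_n\le\log W_n(Z)\le nS+(m-ne)M+2\varepsilon m .$$
Since $m/n\to e/(1-\varepsilon)$,
$$\limsup_{n\to\infty}\tfrac1n\log w_n\le S+\frac{\varepsilon}{1-\varepsilon}\,e\,(M+2).$$
Let $\varepsilon\to0$ and then take the infimum over $\sigma$. This proves (3), and with it Theorem 1. ∎

## 3. Two strengthenings

We keep the hypotheses of Theorem 1.

### A bound for every number of copies

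The subexponential loss in Theorem 1 can be replaced by an explicit polynomial. We use the tensor power trick and the classical device of weighted Fekete points [5, Chapter III].

**Corollary 3.** *For every $n\ge1$ there is a set $Z$ of $ne+1$ nodes with $W_n(Z)\le2^{nE+1}$. Consequently, LOCC transforms $\mathrm{GHZ}_{ne+1}\otimes\psi^{\otimes n}$ into $\varphi^{\otimes n}$ with probability at least*
$$\tfrac14\,(ne+1)^{-k-1}\,2^{-2nE}.$$

*Proof.* Let $q$ be a scalar polynomial of degree at most $N=ne$ with $|q|\le a^n$ on $\mathbb C^*$. Lagrange interpolation of $q^r$ gives $|q(0)|^r\le T_{nr}w_{nr}$ for every $r\ge1$. Taking $r$-th roots and letting $r\to\infty$, we get from (3) that
$$|q(0)|\le2^{nE}.\tag{4}$$

On $(\mathbb C^*)^{N+1}$ consider
$$V(z_0,\dots,z_N)=\prod_{i<l}|z_i-z_l|\;\prod_i a(z_i)^{-n}\;\le\;\prod_i\Big(\frac{(1+|z_i|)^e}{a(z_i)}\Big)^n .$$
This is bounded, because $\inf a>0$ and $a(z)\ge\|P(z)\|$, where $P$ has degree $e$. Choose nodes at which $V$ is at least half its supremum. They are distinct. Let $L_0,\dots,L_N$ be their Lagrange basis polynomials.

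Replacing $z_i$ by $z\in\mathbb C^*$ multiplies $V$ by $|L_i(z)|\,a(z_i)^n/a(z)^n$, so this ratio is at most $2$. Thus (4) applies to $q=\frac12a(z_i)^nL_i$. Since $L_i(0)=c_{z_i}$, we get $W_n(Z)\le2^{nE+1}$. Lemma 2 and (2) give the probability bound. ∎

### No auxiliary state

**Corollary 4.** *LOCC transforms $\psi^{\otimes(n+O(\log n))}$ into $\varphi^{\otimes n}$ with probability at least $n^{-O(1)}2^{-2nE}$.*

*Proof.* We first split the parties into blocks such that $\psi$ is a product across the blocks and yields GHZ states within them. That this can be done is known (see [6, 7, 8]); we include an argument.

Let $F(x_1,\dots,x_k)$ be the multilinear form whose coefficients are the amplitudes of $\psi$. Join parties $i\ne j$ by an edge if, for some coordinates $u$ of $x_i$ and $v$ of $x_j$, the polynomial
$$F\,\partial_u\partial_vF-\partial_uF\,\partial_vF$$
is nonzero at some point. Fixing the other arguments at such a point leaves a bilinear form of rank at least 2. So local projections by the other parties, followed by local filtering, give $i$ and $j$ an EPR pair with positive probability.

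The blocks are the connected components of this graph. By teleportation along a spanning forest, $k-1$ copies of $\psi$ yield a $\mathrm{GHZ}_2$ state in every block, with some probability $\gamma>0$. Put $h=\lceil\log(ne+1)\rceil$ and $T=2^h$. Then $(k-1)h$ copies yield $\mathrm{GHZ}_T$ in every block with probability $\gamma^h$.

On a polydisc where $F\ne0$, we have $\partial_u\partial_v\log F=0$ whenever $u$ and $v$ belong to different blocks. Hence $F$ is there a product of functions of the separate blocks. Up to constants these functions are restrictions of $F$, so they are multilinear and the factorization holds everywhere. Thus $\psi=\bigotimes_b\psi_b$, with one unit vector for each block $b$. The vectors $A(z)\psi$ are then products across the blocks, and so is their limit $\varphi$. Write $\varphi=\bigotimes_b\varphi_b$ with unit vectors $\varphi_b$.

It remains to split (2) among the blocks. Take $Z$ from Corollary 3 and rewrite (2) as
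$$\bigotimes_b\varphi_b^{\otimes n}=\sum_{z\in Z}c_z\,a(z)^n\bigotimes_b y_{b,z},\qquad y_{b,z}=\Big(\bigotimes_{j\in b}\frac{A_j(z)}{\|A_j(z)\|}\Big)^{\otimes n}\psi_b^{\otimes n}.\tag{5}$$
Contracting with the target vectors of the other blocks shows that $\varphi_b^{\otimes n}$ lies in the span of the $y_{b,z}$. Give this span the norm
$$\|y\|_b=\min\Big\{\sum_z|d_z| \;:\; y=\sum_zd_z\,y_{b,z}\Big\},$$
and let $\lambda_b=\|\varphi_b^{\otimes n}\|_b$. By the finite-dimensional Hahn–Banach theorem, there is a linear functional $f_b$ with $f_b(\varphi_b^{\otimes n})=\lambda_b$ and $|f_b(y_{b,z})|\le1$ for all $z\in Z$. Applying $\bigotimes_bf_b$ to (5) gives
$$\prod_b\lambda_b\le T\,W_n(Z)\le T\,2^{nE+1}.$$

Now apply Lemma 2 in each block, to an expansion attaining $\lambda_b$. The whole protocol uses $n+(k-1)h$ copies of $\psi$ and succeeds with probability at least
$$\gamma^h\prod_bT^{-|b|-1}\lambda_b^{-2}\;\ge\;\tfrac14\,\gamma^h\,T^{-2k-2}\,2^{-2nE}.$$
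Since $h=O(\log n)$, this proves the corollary. ∎
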